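\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{{\rm Y}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hf}{\tfrac12}
\newcommand{\cR}{\check R}

\begin{document}

\title{\Large\bf Unitary representations of reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a unitarity criterion for all finite-dimensional irreducible
representations of the reflection algebra $B(n,0)$. The class of a
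representation is a Laurent polynomial in the classes of
Kirillov--Reshetikhin modules with parameters in a strip. We show that the
representation is unitary exactly when this polynomial is the sum over one
orbit of certain local moves, has only simple poles, and satisfies reality
and parity conditions. This gives the character of every irreducible unitary
representation. For Drinfeld polynomials without half-integral roots, for
irreducible restrictions of Yangian modules, and hence for all
representations when $n=2$, the criterion becomes a finite combinatorial test.
\end{abstract}

\section{Introduction}

Integrable boundaries for the Yang $R$-matrix $R(u)=1-Pu^{-1}$ on
$\C^n\ot\C^n$ are governed by the {\it reflection equation}
\begin{equation}\label{re}
R(u-v)\,B_1(u)\,R(u+v)\,B_2(v)=B_2(v)\,R(u+v)\,B_1(u)\,R(u-v)
\end{equation}
of Cherednik~\cite{Ch} and Sklyanin~\cite{Sk}. The entries $b_{ij}(u)$ of
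$B(u)$ act on the space of states of the boundary. Together with the relation
$B(u)B(-u)=1$, equation \eqref{re} defines the {\it reflection algebras}
$\B(n,l)$, where $l$ is the multiplicity of $-1$ as an eigenvalue of
$B(\infty)$. They occur as symmetry algebras of the nonlinear Schr\"odinger
model on the half-line; see \cite{LMZ,MRS}. Molev and Ragoucy~\cite{MR}
realized them as coideal subalgebras of the Yangian and parametrized their
finite-dimensional irreducible representations by Drinfeld polynomials.

A physical boundary must also conserve probability. We call a representation
{\it unitary} if it has a positive definite Hermitian form for which
\begin{equation}\label{star}
b_{ij}(u)^*=b_{ji}(u).
\end{equation}
The reflection matrix is then a unitary operator for imaginary $u$, that is,
for real momenta. Highest weight theory does not say which representations
have this property, and to our knowledge they have not been determined.
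For the reflection equation without spectral parameter, Hilbert space
representations were studied by De Commer and Moore~\cite{DM}.

The problem is a relative of the unitary dual problem for classical $p$-adic
groups, since the Drinfeld functor of Chen, Guay and Ma~\cite{CGM} connects
reflection algebras with graded Hecke algebras of type $B$. For $p$-adic
$GL_N$ the unitary dual was found by Tadi\'c~\cite{Ta}. For classical groups
the generic case was settled by Lapid, Mui\'c and Tadi\'c~\cite{LMT}, the
spherical case by Barbasch~\cite{Ba} and Mui\'c--Tadi\'c~\cite{MT}, and the
case of good parity by Atobe and M\'inguez~\cite{AM}.

In this paper we treat the $SU(n)$-invariant boundaries, that is, the algebra
$\B(n,0)$, for every $n\ge2$ and arbitrary complex Drinfeld polynomials. Let
$x_{a,b}(s)$ be the class of the Kirillov--Reshetikhin module with the diagram
$(b^a)$ and parameter $s$. The class $[V]$ of any representation has a unique
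expansion in reduced Laurent monomials in the $x_{a,b}(s)$ with
$|\re s|\le\hf$. The Drinfeld polynomials determine its leading monomial. A
variable in the denominator of a monomial allows a local move, which we call a
{\it flip}. Our main result, Theorem~\ref{thm:main}, says that an irreducible
$V$ is unitary if and only if $[V]$ is the sum of the monomials obtained from
the leading one by flips, and these satisfy three conditions:
\begin{itemize}
\item they are fixed by complex conjugation of the parameters;
\item their denominators are squarefree and have real parameters;
\item if $x_{a,b}(t)$, $0\le t<\hf$, is in the denominator of a monomial, then
the total degree of that monomial in the $x_{a,b}(s)$, $t<s\le\hf$, is even.
\end{itemize}

We also prove that every such finite sum is the class of an irreducible
representation, provided that no $x_{a,b}(0)$ occurs in a denominator. The
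criterion then involves the Drinfeld polynomials only. This gives an explicit
classification when the polynomials have no half-integral roots. It also gives
one for all irreducible restrictions of Yangian modules, which for $n=2$ are
all the irreducible representations.

Two points remain open. When some $x_{a,b}(0)$ does occur in a denominator,
the criterion is valid, but we have not shown that the identity for $[V]$
follows from the other conditions. Also, we do not treat $l>0$.

Several ideas come from earlier work. Tensoring with unitary
Kirillov--Reshetikhin modules is the analog of induction with Speh
representations, whose semisimplicity is the main tool of \cite{AM}. Parity
conditions of a similar kind appear in \cite{LMT,Ba,MT}, and the deformation
arguments of Section~\ref{sub:one} are standard in that subject. Laurent
coefficients were interpreted as multiplicities by Hernandez and
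Leclerc~\cite{HL}. The flips resemble the Frenkel--Mukhin
algorithm~\cite{FM} and the moves on the perfect matchings that solve the
octahedron recurrence~\cite{Sp}. The method of moving an extra tensor factor
through a submodule is due to Kang, Kashiwara, Kim and Oh~\cite{KKKO}.

\section{Definitions and preliminaries}

We keep the conventions of \cite{MR}. The Yangian $\Y(n)$ has the generating
matrix $T(u)=(t_{ij}(u))$ and the coproduct
$t_{ij}(u)\mapsto\sum_a t_{ia}(u)\ot t_{aj}(u)$. The algebra $\B(n,0)$ is
generated inside $\Y(n)$ by $B(u)=T(u)T^{-1}(-u)$. If $L$ is a $\Y(n)$-module
and $V$ is a $\B(n,0)$-module, then $B(u)$ acts on $L\ot V$ by
\begin{equation}\label{coact}
T_L(u)\,B_V(u)\,T_L^{-1}(-u).
\end{equation}
Hence a subspace of the form $L\ot X$ is a submodule if and only if $X$ is one.

It is convenient to work with $\Y=\Y(\sll(n))$ and the special reflection
algebra $\B=\B(n,0)\cap\Y$. Thus scalar factors in $T(u)$ and $B(u)$ are
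ignored. Since $\B(n,0)$ is the tensor product of $\B$ and its center, an
irreducible $\B(n,0)$-module is unitary if and only if it is unitary over $\B$
and its central character respects \eqref{star}. All modules are
finite-dimensional, and `module' means $\B$-module unless stated otherwise.

The Drinfeld polynomials of an irreducible $\Y$-module have the form
$\prod_c\big(u-\frac{n-a+1}2-c\big)$, where $a=1,\dots,n-1$. By
\cite[Corollary~4.7]{MR}, those of an irreducible $\B$-module are arbitrary
products $\prod_c\big((u-\frac{n-a+1}2)^2-c^2\big)$. In both cases we call the
numbers $c$ the {\it roots in row} $a$; for $\B$ they are defined up to sign.
Each of them contributes the fundamental weight $\omega_a$ to the highest
$\sll(n)$-weight. The constituent of highest weight in the restriction of an
irreducible $\Y$-module has the same roots as that module; see the proof of
\cite[Theorem~4.6]{MR}.

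The formula $t_{ij}(u)^*=T^{-1}(-u)_{ji}$ defines an antilinear
anti-involution of $\Y$. It commutes with the coproduct and extends
\eqref{star}. So the tensor product of a unitary $\Y$-module and a unitary
module is unitary. A module is {\it Hermitian} if it has a nondegenerate
invariant Hermitian form. We use three standard facts.
\begin{itemize}
\item[(H1)] In a connected continuous family of irreducible Hermitian modules,
either all members are unitary or none is.
\item[(H2)] The constituents of a limit of unitary modules are unitary.
\item[(H3)] A Hermitian module whose constituents are Hermitian and pairwise
non-isomorphic is their orthogonal direct sum.
\end{itemize}

For $1\le a\le n-1$ and $b\ge1$ let $W_{a,b}$ be the irreducible
$\gl(n)$-module with the highest weight $(b^a)$. On this module the matrix $F$
with the entries $E_{ij}-\kappa\,\delta_{ij}$, $\kappa=(b+n-a)/2$, satisfies
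$F^2=\kappa^2$. The {\it Kirillov--Reshetikhin module} $W_{a,b}(s)$ is defined
by $T(u)=1+F/(u-s)$. Its roots lie in row $a$ and form the string
$s-\frac{b-1}2,\dots,s+\frac{b-1}2$. Its left and right duals are
$W_{n-a,b}(s\pm\frac n2)$. Every module considered below is a subquotient of a
tensor product of such modules.

We write $W(s)$ when $(a,b)$ is understood. The matrix $T^{-1}(-u)$ is
proportional to $u+s+F$, so the Hermitian dual of $W(s)$ is $W(-\bar s)$.
Moreover, $B(u)$ is proportional to $(u+F)^2-s^2$. Therefore
\begin{equation}\label{even}
W(s)=W(-s)\ \text{ over }\B,\quad\text{and this module is unitary for real }s.
\end{equation}

Let $\cR:W_{a,b}(s)\ot W_{a',b'}(s')\to W_{a',b'}(s')\ot W_{a,b}(s)$ be the
intertwiner normalized on the highest vectors, and put $z=s-s'$. Its spectral
decomposition is well known; see \cite{KRS,Ma}. The $\sll(n)$-components of
the tensor product are labeled by the diagrams $\lambda$ with at most
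$\min(a,a',n-a,n-a')$ rows and $\min(b,b')$ columns. On the component
$\lambda$ the map $\cR$ is the permutation of the factors times
\begin{equation}\label{eig}
\prod_{(i,j)\in\lambda}\frac{z-\delta_{ij}}{z+\delta_{ij}},\qquad
\delta_{ij}=\frac{|a-a'|+b+b'}2+i-j.
\end{equation}
In particular, $\cR$ is regular and invertible unless
\begin{equation}\label{sing}
\pm z-\frac{|a-a'|+|b-b'|}2\in\{1,2,\dots\}.
\end{equation}
For $(a,b)=(a',b')$ the eigenvalues of $\cR=\cR(z)$ are
$\prod(\delta_{ij}-z)/(\delta_{ij}+z)$. Thus $\cR(0)=1$, the derivative
$\cR'(0)$ is not a scalar, and the leading Laurent coefficient of $\cR$ at a
point $z\ne0$ is not a scalar. Also $\cR(z)$ is positive definite for
$-1<z<1$. It follows that the $\Y$-modules
\begin{equation}\label{unit}
W(s)\quad(\re s=0),\qquad W(s)\ot W(-\bar s)\quad(|\re s|<\hf)
\end{equation}
are unitary.

More generally, the universal $R$-matrix \cite{Dr} gives intertwiners
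$\cR_{L,L'}$ depending on a shift parameter. They are natural, compatible with
tensor products, and rational up to a scalar factor on our modules. Call a
tensor product $U$ of Kirillov--Reshetikhin modules {\it regular} if no two of
its factors satisfy \eqref{sing}. Its factors can be reordered, its duals are
regular, and $\cR_{U,U}(0)=1$.

\begin{prop}[cf.\ \cite{KKKO}]\label{prop:kkko}
Let $U$ be a regular product and $L$ an irreducible $\Y$-module. Then $U\ot L$
and $L\ot U$ have irreducible heads and socles. The image of the leading
coefficient $r$ of $\cR_{L,U}$ at $0$ is the head of $L\ot U$ and the socle of
$U\ot L$. The same holds with $U$ and $L$ exchanged. In particular, $U\ot L$
is irreducible if and only if $r$ is invertible.
\end{prop}

\begin{proof}
We recall the argument. For a nonzero submodule $X\subset U\ot L$, naturality
and $\cR_{U,U}(0)=1$ give $(1\ot r)(X\ot U)\subset U\ot X$. The vectors
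$(\varphi\ot1)\xi$, where $\xi\in X$ and $\varphi$ is a linear form on $U$,
span a nonzero submodule of $L$. Hence $r(L\ot U)\subset X$. The other order
is symmetric, and the statements on heads follow by duality.
\end{proof}

Fix $W=W_{a,b}$. For a $\Y$-module $L$, property \eqref{even} gives a
$\B$-intertwiner
\[
K_L(v):\ W(v)\ot L\to L\ot W(v)=L\ot W(-v)\to W(-v)\ot L .
\]

\begin{prop}\label{prop:K}
The operator $K_L(v)$ preserves $W\ot X$ for every $\B$-submodule $X$ of $L$.
\end{prop}

\begin{proof}
For $W=W_{n-1,1}$ we have $F=-P$, and $K_L(v)$ is proportional to the matrix
$B_L(-v)$, so the claim holds. In general we use fusion; cf.~\cite{MN}. Realize
$W(v)$ inside a product of modules $W_{n-1,1}(v+c_i)$ as the image of a limit
of products of $R$-matrices. Reflect the factors one after another, moving each
in turn next to $L$. The composite map preserves the subspace defined by $X$.
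By the Yang--Baxter equation, it is also obtained by moving all factors through
$L$, applying the same composite for the trivial module, and moving them back.
The middle map commutes with the fusion, so it acts on $W$ by a nonzero scalar
function.
\end{proof}

Thus $K_V(v)$ is defined, up to a scalar function, for any subquotient $V$ of
$L$. It is generically invertible, $K_V(-v)$ is proportional to $K_V(v)^{-1}$,
and on $W\ot W\ot V$ we have
\begin{equation}\label{Kfus}
K_{W(s)\ot V}(v)=\cR_{12}(v+s)\,K_V(v)_{23}\,\cR_{12}(v-s).
\end{equation}

\section{Structure of the Grothendieck ring}

Here we prove two results on submodules of tensor products. We then use them
to expand the classes of modules in Laurent monomials and to describe their
simple poles.

\subsection{Submodules of tensor products}

\begin{lem}\label{lem:stable}
A unital $SL(n)$-stable subalgebra $\mathcal A\subset\End W$ is either $\C$ or
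$\End W$.
\end{lem}

\begin{proof}
The subspace $({\rm rad}\,\mathcal A)W$ is proper and $SL(n)$-stable, so
$\mathcal A$ is semisimple. Its central idempotents are fixed by the connected
group $SL(n)$, so it is simple. Since $\sll(n)$ acts on $\mathcal A$ and on its
commutant by inner derivations, $W=W_1\ot W_2$ as an $\sll(n)$-module, with
$\mathcal A=\End W_1$. If both factors were nontrivial, then $\End W_1$ and
$\End W_2$ would both contain the adjoint module, and $W$ would be reducible.
\end{proof}

\begin{prop}\label{prop:irr}
Let $V$ be irreducible. Suppose that $K_V(v)$, suitably normalized, is regular
and invertible at $v=s$. If $s=0$, suppose also that $K_V(0)$ is a scalar. Then
$W(s)\ot V$ is irreducible.
\end{prop}

\begin{proof}
Let $X$ be a submodule. It suffices to show that $X$ is stable under
$\End W\ot1$. By Proposition~\ref{prop:K}, the operator \eqref{Kfus} preserves
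$W\ot X$.

Let $s\ne0$ and put $X'=K_V(s)X$. Let $\rho$ be the leading coefficient of
$\cR$ at $2s$. Letting $v\to s$ we get $\rho_{12}(W\ot X')\subset W\ot X$. So
$\Phi X'\subset X$, where $\Phi\subset\End W$ is spanned by the operators
$(\varphi\ot1)\rho$ with $\varphi$ a linear form on $\End W$. The space $\Phi$
is nonzero and $SL(n)$-stable. It is not $\C$, because $\rho$ is invariant and
not a scalar. In the same way $\Phi'X\subset X'$ for a nonzero stable space
$\Phi'$. As $\Phi'W=W$, we have $\Phi\Phi'\ne0$. If $\Phi\Phi'=\C$, then
$\Phi'$ contains an invertible operator, so $\dim\Phi=1$ and $\Phi=\C$, which
is false. Hence $\Phi\Phi'$ generates $\End W$ by Lemma~\ref{lem:stable}.

Let $s=0$ and $K_V(0)=1$. The coefficient of $v$ in \eqref{Kfus} is
$2\cR'(0)_{12}+K_V'(0)_{23}$. So $X$ is stable under the operators
$(\varphi\ot1)\cR'(0)$ with $\varphi(1)=0$. These are not all scalars, since
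$\cR'(0)$ is invariant and not a scalar. Lemma~\ref{lem:stable} applies again.
\end{proof}

Induction on the number of factors gives the following.

\begin{cor}\label{cor:irr}
The product $\bigotimes_iW_{a_i,b_i}(s_i)$ is irreducible over $\B$ if for
$i\ne j$ neither $z=s_i-s_j$ nor $z=s_i+s_j$ satisfies \eqref{sing}.\qed
\end{cor}

Let $U$ be a regular product and $E$ a vector space. We say that a subspace
$X\subset U\ot E$ is {\it divisible} by a subproduct $U'$ if it takes the form
$U'\ot X'$ when $U'$ is moved to the front by $R$-matrices.

\begin{prop}\label{prop:div}
If $X$ is divisible by two subproducts with no isomorphic factors in common,
then it is divisible by their product.
\end{prop}

\begin{proof}
Consider first two single factors $u\not\simeq u'$. The subspace $X$ is stable
under the subalgebra of $\End(u\ot u')$ generated by $\End u\ot1$ and
$\cR^{-1}(\End u'\ot1)\cR$. This subalgebra has the form $\End u\ot\mathcal A$,
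where $\mathcal A$ is $SL(n)$-stable. If $\mathcal A=\C$, then the two
generating algebras coincide by Lemma~\ref{lem:stable}. So $\cR$ is a tensor
product of two $\sll(n)$-isomorphisms, which forces $u\simeq u'$. Hence
$\mathcal A=\End u'$, as required.

Now let $X$ be divisible by $u$ and by $u'\ot U''$. By the first case
$X=u'\ot X'$, where $X'$ is divisible by $u$ and by $U''$. Induction on the
length of the second subproduct, and then of the first, completes the proof.
\end{proof}

\subsection{Laurent expansions}

Let $\K$ be the Grothendieck group of $\B$-modules and put
$x_{a,b}(s)=[W_{a,b}(s)]\in\K$. The Grothendieck ring of $\Y$ is the polynomial
ring in the classes of the $W_{a,1}(c)$. By \eqref{even}, restriction to $\B$
factors through the identification of $c$ with $-c$. Triangularity with respect
to highest weights then shows that $\K$ is the polynomial ring in the
$x_{a,1}(c)$, $c\in\C/\pm$, and that $[L\ot V]=[L][V]$. Hermitian duality acts
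on $\K$ by the automorphism $x_{a,b}(s)\mapsto x_{a,b}(\bar s)$, which we denote
by a bar. The $T$-system (see \cite{KNS}) reads
\begin{equation}\label{T}
x_{a,b}(s-\hf)\,x_{a,b}(s+\hf)=x_{a,b-1}(s)\,x_{a,b+1}(s)
+x_{a-1,b}(s)\,x_{a+1,b}(s),
\end{equation}
where $x_{0,b}=x_{n,b}=x_{a,0}=1$.

We call $x_{a,b}(s)$ an {\it inner variable} if $|\re s|<\hf$, and an
{\it edge variable} if $|\re s|=\hf$. For an edge variable $z$, relation
\eqref{T} expresses $z\bar z$ through inner variables. A Laurent monomial in
these variables is {\it reduced} if the edge variables have nonnegative
exponents and it is not divisible by any $z\bar z$. From now on all monomials
are reduced. A variable with a negative exponent is a {\it pole}, and the pole
is {\it simple} if the exponent is $-1$. A monomial $m$ is {\it Hermitian} if
$\bar m=m$. We assign to $x_{a,b}(s)$ the weight $b\,\omega_a$ and the divisor
of its roots, and extend both additively to monomials.

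A {\it real variable} is an inner variable $x=x_{a,b}(t)$ with $0\le t<\hf$.
For such a variable put
\[
x'=x_{a,b}(1-t),\quad p_x=x_{a,b-1}(\hf-t)\,x_{a,b+1}(\hf-t),\quad
q_x=x_{a-1,b}(\hf-t)\,x_{a+1,b}(\hf-t),
\]
so that $xx'=p_x+q_x$. The weight of $p_x/q_x$ is $b$ times the simple root
$\alpha_a$.

\begin{prop}\label{prop:exp}
{\rm(i)} The monomials form a basis of the ring obtained from $\K$ by inverting
the inner variables.

{\rm(ii)} A monomial without poles is the class of an irreducible module.

{\rm(iii)} The class of a module has nonnegative coefficients. If $V$ is
irreducible, there is a unique monomial $m_V$ whose divisor is that of the
roots of $V$. It occurs in $[V]$ with coefficient $1$, and all other monomials
of $[V]$ have lower weight.
\end{prop}

We call $m_V$ the {\it leading monomial} of $V$.

\begin{proof}
For $0\le\re t\le\hf$ put
\begin{equation}\label{seed}
s_{a,b}=t\quad(a+b\text{ even}),\qquad s_{a,b}=t-\hf\quad(a+b\text{ odd}).
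\end{equation}
In the Grothendieck ring of $\Y$, the classes of the $W_{a,b}(s_{a,b})$ form a
seed of a cluster algebra. Its quiver is the square grid with every elementary
square cyclically oriented, and its exchange relations are \eqref{T}. Repeated
mutation produces all $W_{a,b}(s)$ with $s\in s_{a,b}+\Z$; see \cite{KNS}. Only
a finite part of the grid is needed for each of them. Up to the sign of $s$,
every $W_{a,b}(s)$ arises in this way.

By the Laurent phenomenon these classes are Laurent polynomials in the seed and
in each adjacent seed. We now use \cite[Theorem~1.18]{BFZ}: for an acyclic seed
with pairwise coprime exchange binomials, such elements are polynomials in the
mutable variables, their first mutations, and the frozen variables with their
inverses. Freeze all inner variables, or all but one. What remains of the
quiver is a forest. The binomials are coprime, since the one at $(a,b)$ is
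linear in its top variable, the one at $(a,b+1)$. The mutation of an edge
variable $z$ is $\bar z$. So the monomials span the localized ring. Moreover,
for any real variable $x$,
\begin{equation}\label{lower}
\K\subset\Z[\,x,\ x',\ \text{edge variables},\
(\text{other inner variables})^{\pm1}\,].
\end{equation}

In a fixed row, the strings of the modules of the seed form a chain in which
one point is added at each step, alternately at the two ends. So they form a
basis of the divisors on a coset of $\Z$. For an edge variable $z$, the divisor
of $z\bar z$ equals that of the first term on the right of \eqref{T}. On a
coset inside $\hf\Z$, identifying $c$ with $-c$ amounts to identifying each $z$
with $\bar z$. It follows that every divisor is the divisor of exactly one
reduced monomial.

Part (ii) follows from Corollary~\ref{cor:irr}. The monomials without poles are
thus classes of distinct irreducible modules, and (i) follows. Finally, let $U$
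be a regular product whose class is a product of inner variables clearing the
denominators of $[V]$. By (ii), the terms of $[U][V]$ are the constituents of
$U\ot V$. This gives (iii).
\end{proof}

\subsection{Poles and flips}

Let $x=x_{a,b}(0)$. For each edge variable $z$ dividing $p_xq_x$, relation
\eqref{T} has the form
\[
z^2=x\,w_z+d_z,
\]
where $w_z$ is an inner variable or $1$, and $d_z$ is a product of two of the
{\it diagonal neighbors} $x_{a\pm1,b\pm1}(0)$ of $x$. For a monomial $m$, let
$\iota_x(m)$ be the result of reducing $m\,q_x/p_x$ by the rule $z^2=d_z$. This
rule turns both $p_x^2$ and $q_x^2$ into the product of the diagonal neighbors.
Hence $\iota_x$ is an involution. It has no fixed points.

A {\it pair at} a real variable $x$ is a sum of two monomials with a simple
pole $x$, of the form
\[
m+m\,q_x/p_x\quad\text{if }t>0,\qquad\qquad m+\iota_x(m)\quad\text{if }t=0.
\]
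For $t>0$ the pairs are the elements $x'M$, where the monomial $M$ does not
involve $x$. Two real variables $x,y$ with nonzero parameters are
{\it adjacent} if $y$ divides $p_xq_x$. This relation is symmetric.

\begin{lem}\label{lem:poles}
Let $f\in\K$, and let $x=x_{a,b}(t)$ be a real variable.

{\rm(i)} If $t>0$, then $f$ is an integer combination of elements $x^iM$ and
$(x')^iM$, where $i\ge0$ and $M$ does not involve $x$.

{\rm(ii)} If $t=0$ and $x$ is a pole of $f$, then the part of $f$ of lowest
degree in $x$ is $\iota_x$-invariant.

{\rm(iii)} If all monomials of $f$ are Hermitian, then all poles of $f$ are
real.
\end{lem}

\begin{proof}
Part (i) follows from \eqref{lower}.

For (ii), let $S$ be the $\mathbb Q$-span of the monomials not involving $x$,
made into a ring by using the rule $z^2=d_z$ for the neighbors of $x$. Then
$\iota_x$ is multiplication by $\iota=q_x/p_x$. Send each neighbor $z$ to
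$z(1+xw_z/d_z)^{1/2}$ and the other variables to themselves. This defines a
homomorphism from the localized ring to $\big(S/(1+\iota)\big)((x))$. The image
of $x'$ has no pole. By \eqref{lower} the image of $f$ has none. So the lowest
coefficient of $f$ lies in $(1+\iota)S$.

For (iii), suppose that $x_{a,b}(s)$ is a pole and $s$ is not real. A Hermitian
monomial contains no edge variable with a nonreal parameter. So the expansion
of $f$ is also its Laurent expansion in the seed containing $x_{a,b}(s)$. By
the Laurent phenomenon, its lowest coefficient in this variable is divisible by
the exchange binomial. Hence two monomials of $f$ differ by a nonzero power of
the ratio of the two terms of that binomial. This ratio contains a variable
$x_{a,b+1}(s\pm\hf)$ but not its conjugate, a contradiction.
\end{proof}

Call a pair at $x$ {\it clean} if it has no other poles and, in the case $t=0$,
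both monomials are divisible by the diagonal neighbors of $x$.

\begin{prop}\label{prop:pairs}
A clean pair $\theta$ at $x$ is the class of an irreducible module. So is
$y'\theta$, if $y\ne x$ is a real variable with a nonzero parameter which is
not adjacent to $x$ and does not occur in $\theta$.
\end{prop}

\begin{proof}
For $t>0$ both claims follow from Corollary~\ref{cor:irr}. Let $t=0$ and
$\theta=m_1+m_2$. Let $M_1$ be obtained by reducing $xm_1/p_x$ by the rule
$z^2=d_z$. It has no poles, and
\begin{equation}\label{prod}
x'M_1=m_1\prod_{z\mid p_x,\ z\nmid m_1}\Big(1+\frac{xw_z}{d_z}\Big)
+m_2\prod_{z\mid q_x,\ z\nmid m_2}\Big(1+\frac{xw_z}{d_z}\Big).
\end{equation}
Define $M_2$ likewise, with $m_1$ and $m_2$ exchanged. The factor $xw_z/d_z$
raises the weight if $z\mid p_x$ and lowers it if $z\mid q_x$. Also $m_1$ and
$m_2$ contain different edge variables. So $m_1$ and $m_2$ are the only
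monomials common to $x'M_1$ and $x'M_2$.

By Lemma~\ref{lem:poles}(ii), the constituent of $x'M_1$ which contains $m_1$
also contains $m_2$. Its leading monomial has a pole, by
Proposition~\ref{prop:exp}(ii), so it is the higher of $m_1$ and $m_2$. The
same holds for $x'M_2$. Hence the two constituents coincide, and their class is
$\theta$.

Finally, consider the Kirillov--Reshetikhin module of class $y'$. By
\eqref{sing}, its $K$-matrix on the tensor product of class $x'M_1$ is regular
and invertible. The same is then true on the constituent $\theta$, and
Proposition~\ref{prop:irr} proves the second claim.
\end{proof}

Suppose that the poles of $[V]$ are real and simple. By Lemma~\ref{lem:poles},
the polar part of $[V]$ at $x$ is a combination of pairs, in a unique way. The
coefficients are nonnegative, because the pairs become constituents after
tensoring with a large monomial in the other inner variables. We call these the
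{\it pairs of} $V$. The module is {\it connected} if all coefficients of $[V]$
are $1$ and any two of its monomials are joined by a chain of its pairs. The
pairs of a constituent are pairs of $V$, so a connected module is irreducible.

\begin{defin}\rm
A {\it marked monomial} is a monomial with real poles, together with a sign for
each pole with a nonzero parameter. Its {\it flip} at a simple pole
$x=x_{a,b}(t)$ is defined as follows.

If $t=0$, apply $\iota_x$ and keep all signs.

If $t>0$ and $x$ has the sign $\pm$, multiply by $(q_x/p_x)^{\pm1}$ and reverse
the sign of $x$. Give each resulting pole adjacent to $x$ the sign for which
its own flip would raise the exponent of $x$. Keep the other signs.

The {\it flip class} $\Theta(\mu)$ of a marked monomial $\mu$ consists of all
marked monomials obtained from $\mu$ by successive flips. It is {\it thin} if
it is finite and all its poles are simple. We write $[\Theta]$ for the sum of
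its members with the signs forgotten. For an unmarked monomial $m$, the class
$\Theta(m)$ is formed by giving all poles of $m$ the sign $+$.
\end{defin}

In a thin class the flip at a pole raises the exponent of every adjacent pole.
So the flips are involutions, and the class is generated by any of its members.

Let $V$ be irreducible with real simple poles. Let $\mathcal X$ consist of its
poles and the diagonal neighbors of its poles with parameter $0$. For
$x=x_{a,b}(t)\in\mathcal X$ put $U_x=W_{a,b}(t)\ot W_{a,b}(-t)$. This is a
unitary $\Y$-module of class $x^2$. For $I\subset\mathcal X$ put
\[
V_I=\Big(\bigotimes_{x\in\mathcal X\setminus I}U_x\Big)\ot V .
\]
The constituents of $V_{\{x\}}$ are clean pairs at $x$ and monomials without
poles.

\begin{thm}\label{thm:conn}
If all modules $V_I$ are semisimple, then $\Theta(m_V)$ is thin and
$[V]=[\Theta(m_V)]$. A member of $\Theta(m_V)$ and any of its flips form a pair
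of $V$.
\end{thm}

\begin{proof}
Write $V_\varnothing=\bigoplus_mH_m\ot Z_m$, where $Z_m$ is the irreducible
module of class $m\prod_{x\in\mathcal X}x^2$ and $\dim H_m$ is the coefficient
of $m$ in $[V]$. We use the isomorphism $V_\varnothing\simeq U_x\ot V_{\{x\}}$
and the isotypic decomposition of $V_{\{x\}}$. If $x$ is a pole of $m$ with a
nonzero parameter, we get a decomposition and isomorphisms
\begin{equation}\label{dec}
H_m=H_m^{x,+}\oplus H_m^{x,-},\qquad
H_m^{x,+}\simeq H_{mq_x/p_x}^{x,-},
\end{equation}
where $H_m^{x,\pm}$ comes from the pair $m+m(q_x/p_x)^{\pm1}$. If $x$ is a pole
with parameter $0$, we get an isomorphism $H_m\simeq H_{\iota_x(m)}$. A
submodule $\bigoplus X_m\ot Z_m$ is divisible by $U_x$ whenever the subspaces
$X_m$ are compatible with these decompositions and isomorphisms.

For a marking $\mu$ of $m$, let $H_\mu\subset H_m$ be the intersection of the
subspaces $H_m^{x,\pm}$ given by its signs. We claim that if $H_\mu\ne0$ and
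$\mu'$ is the flip of $\mu$ at $x$, then the isomorphism attached to $x$ maps
$H_\mu$ onto $H_{\mu'}$. We must check the condition imposed by each signed
pole $y\ne x$ of $\mu$ or $\mu'$.

If $y$ is adjacent to $x$, then one of the two signs of $y$ would lead to a
double pole $x$ in $[V]$. So the whole multiplicity space belongs to the other
sign, which is the sign prescribed in the definition.

If $y$ is not adjacent to $x$, write $[V]=y'f+g$, where $f$ does not involve
$y$ and $g$ has no pole $y$. The binomial $p_y+q_y$ is coprime to $p_x+q_x$
when $x$ has a nonzero parameter. Otherwise it is not a zero divisor, and
multiplication by it commutes with $\iota_x$. In both cases the polar parts of
$f$ and $g$ at $x$ are combinations of pairs. By Corollary~\ref{cor:irr} and
Proposition~\ref{prop:pairs}, the summands of $V_{\{x,y\}}$ having both poles
are therefore of class $y'\theta$, where $\theta$ is a pair at $x$. In such a
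summand the flip at $x$ preserves the sign of $y$. The data \eqref{dec} for $x$
and $y$ are direct sums over the summands of $V_{\{x,y\}}$, so the claim
follows.

The space $H_{m_V}$ is a line. It belongs to the sign $+$ at every pole, since
$m_Vp_x/q_x$ has higher weight than $m_V$. Hence $H_\mu$ is a line for every
$\mu\in\Theta(m_V)$. These lines are linearly independent, as one sees by
applying the projections in \eqref{dec}. So the class is thin. The submodule of
$V_\varnothing$ defined by these lines is divisible by every $U_x$. By
Proposition~\ref{prop:div} it equals $(\bigotimes U_x)\ot X$ for a nonzero
submodule $X\subset V$. Thus it is all of $V_\varnothing$.
\end{proof}

The hypothesis of the theorem holds if $V$ is unitary. By (H3), it also holds
if the monomials of $[V]$ are Hermitian and have coefficients $1$.

\section{Unitary representations of $\B(n,0)$}

We first decide unitarity for modules with a single pole. We then construct
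modules from thin flip classes and deduce the classification.

\subsection{Representations with one pole}\label{sub:one}

For a real variable $x=x_{a,b}(t)$ and a monomial $m$, let $r_x(m)$ be the
total degree of $m$ in the variables $x_{a,b}(s)$ with $t<s\le\hf$. It has the
same value on both monomials of a pair at $x$.

We shall need the following observation. Let $V$ be irreducible and unitary,
and normalize $K_V(v)$ to fix the highest vector. For generic imaginary $v$ it
is an isomorphism of irreducible unitary modules, hence a unitary operator.
Therefore
\begin{equation}\label{K0}
K_V(v)\ \text{ is regular at }v=0,\quad\text{and}\quad K_V(0)^2=1 .
\end{equation}

\begin{prop}\label{prop:one}
A Hermitian monomial without poles is the class of a unitary module. A clean
pair $\theta$ at $x$ with Hermitian monomials is the class of a unitary module
if and only if $r_x(\theta)$ is even.
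\end{prop}

\begin{proof}
For the first claim, move all real parameters to $0$. By
Corollary~\ref{cor:irr} the module stays irreducible. It ends as a product of
the modules \eqref{unit}, so (H1) applies.

Let $x=x_{a,b}(t)$ with $t>0$, and $\theta=x'M$. Move the parameters of the
variables counted by $r_x$ to a common value $s\in(t,\hf)$, and all other real
parameters in $M$ to $0$. The module again stays irreducible. If $r_x$ is even,
it ends as a product of the modules \eqref{unit} and $W(1-t)$, which is unitary
by \eqref{even}. If $r_x$ is odd, the last factor is $W(s)\ot W(1-t)$ instead.
By \eqref{even}, the invariant form on this module is given by
$\cR(s+1-t)\,\cR(s-1+t)$. We have $1<s+1-t<2$ and $|s-1+t|<1$. By \eqref{eig},
the form is negative exactly on the components $\lambda$ containing the box
$(1,b)$. So it is indefinite.

Let $t=0$. If $r_x$ is even, take $M_1$ as in \eqref{prod}. The modules of
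class $x_{a,b}(1-\varepsilon)M_1$ are unitary for small $\varepsilon>0$ by the
previous case. So $\theta$ is unitary by (H2).

If $r_x$ is odd, write $\theta=x_{a,b}(s)\,\theta_0$ with $0<s\le\hf$. Then
$\theta_0$ is the class of a unitary module $V_0$. For $0<v\le s$ the module
$W(v)\ot V_0$ is irreducible by Proposition~\ref{prop:pairs}, and its form is
given by $K_{V_0}(v)$. The module $W(0)\ot V_0$ has two constituents. So by
\eqref{K0} and Proposition~\ref{prop:irr}, the operator $K_{V_0}(0)$ has both
eigenvalues $\pm1$. The form is thus indefinite for small $v$, and by (H1) for
$v=s$.
\end{proof}

\begin{prop}\label{prop:simple}
If $V$ is irreducible and unitary, then the monomials of $[V]$ are Hermitian
and its poles are real and simple.
\end{prop}

\begin{proof}
Clear the denominators of $[V]$ by tensoring with modules \eqref{unit}. All
constituents of the result are unitary, so the monomials are Hermitian. The
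poles are real by Lemma~\ref{lem:poles}(iii). Fix a pole $x=x_{a,b}(t)$. By
clearing the other denominators and passing to a constituent, we may assume
that $x$ is the only pole.

Let $t>0$. By Lemma~\ref{lem:poles}(i) and Corollary~\ref{cor:irr}, we may
assume in the same way that $[V]=(x')^dM$, where $M$ has no poles and does not
involve $x$. Suppose that $d\ge2$, and choose $t_1<\dots<t_d$ close to $t$. By
(H1), the module of class $M\prod_ix_{a,b}(1-t_i)$ is unitary. Fix $j$ and
tensor it with the unitary $\Y$-module of class $\prod_{i\ne j}x_{a,b}(t_i)^2$.
By \eqref{T}, the constituents are pairs at $x_{a,b}(t_j)$ with
$r=r_x(M)+d-j$. This number is odd for $j=d$ or for $j=d-1$, contrary to
Proposition~\ref{prop:one}.

Let $t=0$. By \eqref{K0}, the unitary module $W(0)\ot V$ is a direct sum of
irreducible modules $N$, on each of which $K_V(0)=\pm1$. By \eqref{Kfus},
$K_N(0)=\pm1$. So $W(0)\ot N$ is irreducible by Proposition~\ref{prop:irr}, and
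its $K$-matrix is again a scalar at $0$. By induction, $x^i[N]$ is irreducible
for all $i$. Hence $[N]$ is a single monomial, and it has no pole by
Lemma~\ref{lem:poles}(ii). Thus $x[V]$ has no pole.
\end{proof}

\subsection{Yangian modules with simple poles}

Fix $0<t<\hf$. For $k=(a,b)$ put $u_k=W_{a,b}(s_{a,b})$ as in \eqref{seed}. Let
$x_k$ be its class, and write $p_k,q_k$ for the corresponding monomials. Let
$u_k'$ be $W_{a,b}(t-1)$ if $a+b$ is even and $W_{a,b}(t+\hf)$ otherwise; its
class is $x_k'$.

In this subsection we consider $\Y$-modules whose roots in row $a$ lie in
$s_{a,1}+\Z$. They are closed under tensor products, subquotients and duals.
Their Grothendieck ring embeds into $\K$, since $2t\notin\Z$. We say that $u_k$
{\it commutes} with $L$ if $\cR_{u_k,L}(z)$ is a power of $z$ times an operator
regular and invertible at $z=0$. By \eqref{sing}, $u_k$ commutes with every
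$u_j$, and with $u_j'$ for $j\ne k$.

\begin{prop}\label{prop:yconn}
Let $L$ be an irreducible $\Y$-module whose poles are simple. Then $L$ is
connected, and $u_j$ commutes with $L$ whenever $x_j$ is not a pole.
\end{prop}

\begin{proof}
We use induction on the sum of the coefficients of $[L]$. If all $u_k$ commute
with $L$, then $[L]$ stays irreducible after clearing denominators, so it is a
single monomial and there is nothing to prove.

Otherwise take $k=(a,b)$ with $b$ maximal such that $u=u_k$ does not commute
with $L$. It exists by \eqref{sing}. The module $u\ot L$ is reducible and $x_k$
is not a pole of it. By induction its constituents are connected and commute
with $u$.

{\it Step 1: $u\ot L$ has length two.} The string of $G=u_{(a,b+1)}$ is the
string of $u$ with one more point $c$. Put $E=W_{a,1}(c)$. By \eqref{eig}, $G$
is a submodule of $E\ot u$ or of $u\ot E$. We take the first case; the second
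is symmetric. Let $L_1$ be the head of $u\ot L$. The map
\[
G\ot L\to E\ot u\ot L\to E\ot L_1
\]
is nonzero, because the vectors $(\varphi\ot1)\xi$ with $\xi\in G$ span $u$. By
the choice of $k$, the module $G\ot L$ is irreducible, so the map is injective.

By \eqref{eig}, we can rescale $\cR_{u,E}(z)$ so that it is regular at $0$ and
its inverse has at most a simple pole. Since $u$ commutes with $L_1$ and $G$,
the embedding shows that the same holds for $\rho(z)=\cR_{u,L}(z)$. As $u$ does
not commute with $L$, the map $\rho(0)$ is neither zero nor invertible. Its
kernel $L_0$ is the image of the residue of $\rho(z)^{-1}$. By
Proposition~\ref{prop:kkko}, $L_0$ is irreducible and $(u\ot L)/L_0=L_1$.

{\it Step 2: the coefficients of $[L]$ are $1$.} The value of
$\cR_{u,u\ot L}(z)$ at $0$ is $1\ot\rho(0)$. It vanishes on $u\ot L_0$. It
induces a nonzero map $u\ot L_1\to L_1\ot u$, since otherwise
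$u\ot{\rm Im}\,\rho(0)\subset L_0\ot u$, which would give $u\ot L\subset L_0$.
So $\cR_{u,L_0}$ and $\cR_{u,L_1}$ have different orders at $0$. Now let $U$ be
a product of the $u_j$. Since $u$ commutes with $U\ot L_i$, all constituents of
$U\ot L_i$ give the same order, and these orders differ for $i=0,1$. Hence
$U\ot L_0$ and $U\ot L_1$ have no constituent in common. That is, $[L_0]$ and
$[L_1]$ have no monomial in common.

{\it Step 3: $L$ is connected.} The duality defined by
$t_{ij}(u)\mapsto t_{ji}(u)$ fixes the irreducible $\Y$-modules and reverses
tensor products. So for any product $U$ of the $u_j$, the module $U\ot L\ot U$
is self-dual. It is multiplicity free by Step~2, hence semisimple.

Take for $U$ the product over the poles of $[L]$. Let $X\subset U\ot L\ot U$ be
the sum of the constituents corresponding to one connected component of the
monomials of $[L]$. Write $U=u_j\ot U'$. The summands of $U'\ot L\ot U'$ are
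pairs at $x_j$ and monomials, so $X=u_j\ot X_j\ot u_j$ for some $X_j$. By
Proposition~\ref{prop:div} and its mirror image, $X=U\ot X_0\ot U$ for a
submodule $X_0\subset L$. Thus $X_0=L$.

Finally, suppose that $x_j$ is not a pole. Then $u_j$ commutes with each
summand of $U\ot L\ot U$. The $R$-matrix has the same order on two summands
coming from a pair at $x_i$, because $u_j$ commutes with $u_i'$. By
connectedness all these orders are equal. So $u_j$ commutes with
$U\ot L\ot U$, and hence with $L$.
\end{proof}

\begin{thm}\label{thm:exist}
Let $\Theta$ be a thin flip class of monomials in the $x_k$. Then $[\Theta]$ is
the class of a connected $\Y$-module. In particular, the members of $\Theta$
have distinct underlying monomials.
\end{thm}

\begin{proof}
Let $m$ be a monomial in the $x_k$. Choose a product $U$ of the $u_k$ such that
$[U]m$ has no poles, and let $Z$ be the irreducible $\Y$-module of this class.
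For one of the duals $U^*$ of $U$ we have
${\rm Hom}(U\ot L,Z)={\rm Hom}(L,U^*\ot Z)$. By Proposition~\ref{prop:kkko},
there is therefore a unique irreducible module $L(m)$ such that $Z$ is the head
of $U\ot L(m)$. It does not depend on $U$, and $m$ occurs in $[L(m)]$. Since
heads are irreducible, the head of $u_k\ot L(m)$ is $L(mx_k)$. Hence
\begin{equation}\label{emb}
L(m)\subset u_k^*\ot L(mx_k).
\end{equation}

The head of $u_k\ot u_k'$ has the class $p_k$ or $q_k$. Put $\epsilon_k=+$ in
the first case and $\epsilon_k=-$ in the second. Let $m^\circ$ denote $m$ with
each pole $x_k$ marked by $\epsilon_k$. The elements
$y_k=(q_k/p_k)^{\epsilon_k}$ are multiplicatively independent, and any two
members of $\Theta$ differ by a Laurent monomial in the $y_k$. A member of
least total degree in the $y_k$ has the form $m^\circ$. So it suffices to prove
the following: if $\Theta(m^\circ)$ is thin, then $L(m)$ is connected and
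$[L(m)]=[\Theta(m^\circ)]$.

We use induction on the sum of the orders of the poles of $[L(m)]$. Let $x_k$
be one of these poles. Multiplication by $x_k$ commutes with the flips at the
other variables. So $\Theta((mx_k)^\circ)$ is thin and $x_k$ is not a pole of
it. By the induction hypothesis, $x_k$ is not a pole of $[L(mx_k)]$. Now
$u_k^*$ is a Kirillov--Reshetikhin module with a real parameter. By
\eqref{even} it is unitary over $\B$, so its poles are simple by
Proposition~\ref{prop:simple}. Then \eqref{emb} shows that the pole $x_k$ of
$[L(m)]$ is simple.

Thus $L(m)$ is connected by Proposition~\ref{prop:yconn}. It is therefore
irreducible over $\B$, and Theorem~\ref{thm:conn} gives $[L(m)]=[\Theta']$ for
a thin class $\Theta'$. It remains to show that $m^\circ\in\Theta'$. Let $x_k$
be a pole of $m$, and let $U'$ be a product of the $u_j$, $j\ne k$, clearing
the other poles of $[L(m)]$. The head $L(m[U'])$ of $U'\ot L(m)$ contains the
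monomial $m[U']$, so its class is a pair $x_k'M$. Tensoring with $u_k$ and
taking the head again, we find that $m[U']x_k$ equals $p_kM$ if $\epsilon_k=+$
and $q_kM$ if $\epsilon_k=-$. So the pair of $L(m)$ at $x_k$ containing $m$ is
$m+my_k$, as required.
\end{proof}

\subsection{Classification theorem for unitary modules}

\begin{defin}\rm
A monomial $m$ is {\it admissible} if the following conditions hold.
\begin{itemize}
\item[(a)] The monomial $m$ is Hermitian, its poles are real, and the flip
class $\Theta(m)$ is thin.
\item[(b)] All other members of $\Theta(m)$ have lower weight than $m$.
\item[(c)] For every $\mu\in\Theta(m)$ and every pole $x$ of $\mu$, the number
$r_x(\mu)$ is even.
\end{itemize}
\end{defin}

\begin{thm}\label{thm:main}
Let $V$ be a finite-dimensional irreducible $\B$-module with the leading
monomial $m$.

{\rm(i)} The module $V$ is unitary if and only if $m$ is admissible and
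\begin{equation}\label{char}
[V]=[\Theta(m)].
\end{equation}

{\rm(ii)} If $m$ is admissible and no member of $\Theta(m)$ has a pole of the
form $x_{a,b}(0)$, then \eqref{char} holds.

In particular, if the Drinfeld polynomials of $V$ have no roots in $\hf\Z$,
then $V$ is unitary if and only if $m$ is admissible.
\end{thm}

\begin{proof}
Suppose first that $V$ is unitary. Propositions~\ref{prop:exp} and
\ref{prop:simple} and Theorem~\ref{thm:conn} give (a), (b) and \eqref{char}.
Let $x$ be a pole of $\mu\in\Theta(m)$. The pair formed by $\mu$ and its flip,
multiplied by a square, is a constituent of the unitary module $V_{\{x\}}$. So
(c) follows from Proposition~\ref{prop:one}.

Now let $m$ be admissible. The variables with real parameters are distributed
among the seeds \eqref{seed} with $0\le t\le\hf$, and each flip involves only
one seed. Hence
\[
[\Theta(m)]=m'\prod_{0\le t\le1/2}[\Theta_t],
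\]
where $m'$ is a monomial without poles in the variables with nonreal
parameters, and $\Theta_t$ is a thin class in the seed $t$. For $t=0$ and
$t=\hf$ there are no signs, and for the other $t$ Theorem~\ref{thm:exist}
applies. So the members of $\Theta(m)$ have distinct underlying monomials. All
of them are Hermitian.

Under the assumption of (ii), each of $\Theta_0$ and $\Theta_{1/2}$ is a single
monomial without poles. By Theorem~\ref{thm:exist}, $[\Theta(m)]$ is then the
class of a tensor product of $\Y$-modules. This module is connected, hence
irreducible over $\B$. By (b) its leading monomial is $m$, so it is isomorphic
to $V$. This proves (ii).

Finally, suppose that $m$ is admissible and \eqref{char} holds. Then $V$ is
Hermitian. Equip each $V_I$ with the product of the form on $V$ and the
positive forms on the $U_x$. By (H3), $V_I$ is the orthogonal direct sum of its
constituents. By (c) and Proposition~\ref{prop:one}, the form is definite on
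each summand of $V_\varnothing$ and on each summand of $V_{\{x\}}$. The
isomorphism $V_\varnothing\simeq U_x\ot V_{\{x\}}$ preserves the forms up to a
positive factor, because it reorders an irreducible unitary $\Y$-module. So the
form has the same sign on two summands of $V_\varnothing$ related by a flip.
All summands are joined by flips. Hence the form on $V_\varnothing$ is
definite, and so is the form on $V$.
\end{proof}

Taking $\sll(n)$-characters in \eqref{char} we obtain the following.

\begin{cor}
The character of an irreducible unitary module $V$ is obtained from
$[\Theta(m_V)]$ by replacing each $x_{a,b}(s)$ with the Schur function of the
rectangle $(b^a)$.\qed
\end{cor}

Half-integral roots cause no difficulty for modules which extend to the
Yangian.

\begin{cor}\label{cor:res}
Let the irreducible module $V$ be the restriction of a $\Y$-module $L$. Add
$\varepsilon$ to all roots of $L$ lying in $\hf\Z$, and let $m_\varepsilon$ be
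the monomial with the resulting divisor. Then $V$ is unitary if and only if
$m_\varepsilon$ is admissible for small $\varepsilon>0$. For $n=2$ this applies
to every irreducible module.
\end{cor}

\begin{proof}
We have $L\simeq L_1\ot L_2$, where $L_1$ carries the roots in $\hf\Z$ and
$L_2$ the others. Shift the spectral parameter of $L_1$ by $\varepsilon$. For
small $\varepsilon$ the product stays irreducible over $\B$, and its leading
monomial is $m_\varepsilon$. It is Hermitian if and only if $V$ is. Now apply
(H1) and Theorem~\ref{thm:main}. The last claim follows from
\cite[Proposition~4.5]{MR}.
\end{proof}

\noindent{\it Examples.} Let $0<t<\hf$.

(1) Take $s_1,\dots,s_r\in[0,\hf)$ different from $t$. The module
\[
W_{a,b}(s_1)\ot\cdots\ot W_{a,b}(s_r)\ot W_{a,b}(1-t)
\]
is unitary if and only if an even number of the $s_i$ exceed $t$.

(2) Let $n=3$, and let $V$ have the root $1-t$ in row $1$ and the root $\hf+t$
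in row $2$. In the variables of the seed \eqref{seed}, its leading monomial has
two poles, and its flip class has three members:
\[
[V]=\frac{x_{1,2}\,x_{2,2}}{x_{1,1}\,x_{2,1}}
+\frac{x_{2,2}}{x_{1,1}}+\frac{x_{1,2}}{x_{2,1}} .
\]
Condition (c) holds automatically within one seed. So $V$ is unitary, of
dimension $\frac{36}9+\frac63+\frac63=8$.

\medskip

\noindent{\it Remarks.} (1) The test in Theorem~\ref{thm:main}(ii) and
Corollary~\ref{cor:res} is finite. The module $V$ is a constituent of the
product of the $W_{a,1}(c)$ over its roots. So the flips may be stopped, with
the answer `not unitary', as soon as they produce a monomial which does not
occur in the class of that product.

(2) We do not know whether \eqref{char} follows from admissibility when poles
$x_{a,b}(0)$ are present. The proof of Theorem~\ref{thm:exist} uses the
irreducibility of the socle of $U^*\ot Z$ over the Yangian, and we have no
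substitute for this over $\B$.

\begin{thebibliography}{99}

\bibitem{AM} H. Atobe and A. M\'inguez, {\it Unitary dual of $p$-adic split
$SO_{2n+1}$ and $Sp_{2n}$: the good parity case (and slightly beyond)},
arXiv:2505.09991.

\bibitem{Ba} D. Barbasch, {\it The unitary spherical spectrum for split
classical groups}, J. Inst. Math. Jussieu {\bf 9} (2010), 265--356.

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, {\it Cluster algebras
III: Upper bounds and double Bruhat cells}, Duke Math. J. {\bf 126} (2005),
1--52.

\bibitem{CGM} H. Chen, N. Guay and X. Ma, {\it Twisted Yangians, twisted
quantum loop algebras and affine Hecke algebras of type $BC$}, Trans. Amer.
Math. Soc. {\bf 366} (2014), 2517--2574.

\bibitem{Ch} I. V. Cherednik, {\it Factorizing particles on a half-line and
root systems}, Theor. Math. Phys. {\bf 61} (1984), 977--983.

\bibitem{DM} K. De Commer and S. T. Moore, {\it Representation theory of the
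reflection equation algebra I: A quantization of Sylvester's law of inertia},
arXiv:2404.03640.

\bibitem{Dr} V. G. Drinfeld, {\it Hopf algebras and the quantum Yang--Baxter
equation}, Soviet Math. Dokl. {\bf 32} (1985), 254--258.

\bibitem{FM} E. Frenkel and E. Mukhin, {\it Combinatorics of $q$-characters of
finite-dimensional representations of quantum affine algebras}, Comm. Math.
Phys. {\bf 216} (2001), 23--57.

\bibitem{HL} D. Hernandez and B. Leclerc, {\it Cluster algebras and quantum
affine algebras}, Duke Math. J. {\bf 154} (2010), 265--341.

\bibitem{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, {\it Simplicity
of heads and socles of tensor products}, Compositio Math. {\bf 151} (2015),
377--396.

\bibitem{KRS} P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin,
{\it Yang--Baxter equation and representation theory I}, Lett. Math. Phys.
{\bf 5} (1981), 393--403.

\bibitem{KNS} A. Kuniba, T. Nakanishi and J. Suzuki, {\it $T$-systems and
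$Y$-systems in integrable systems}, J. Phys. A {\bf 44} (2011), 103001.

\bibitem{LMT} E. Lapid, G. Mui\'c and M. Tadi\'c, {\it On the generic unitary
dual of quasisplit classical groups}, Int. Math. Res. Not. (2004), 1335--1354.

\bibitem{LMZ} A. Liguori, M. Mintchev and L. Zhao, {\it Boundary exchange
algebras and scattering on the half line}, Comm. Math. Phys. {\bf 194} (1998),
569--589.

\bibitem{Ma} N. J. MacKay, {\it Rational $R$-matrices in irreducible
representations}, J. Phys. A {\bf 24} (1991), 4017--4026.

\bibitem{MN} L. Mezincescu and R. I. Nepomechie, {\it Fusion procedure for open
chains}, J. Phys. A {\bf 25} (1992), 2533--2543.

\bibitem{MRS} M. Mintchev, E. Ragoucy and P. Sorba, {\it Spontaneous symmetry
breaking in the $gl(N)$-NLS hierarchy on the half line}, J. Phys. A {\bf 34}
(2001), 8345--8364.

\bibitem{MR} A. I. Molev and E. Ragoucy, {\it Representations of reflection
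algebras}, Rev. Math. Phys. {\bf 14} (2002), 317--342; arXiv:math/0107213.

\bibitem{MT} G. Mui\'c and M. Tadi\'c, {\it Unramified unitary duals for split
classical $p$-adic groups; the topology and isolated representations}, in: On
certain $L$-functions, Clay Math. Proc. {\bf 13}, Amer. Math. Soc., 2011,
375--438.

\bibitem{Sk} E. K. Sklyanin, {\it Boundary conditions for integrable quantum
systems}, J. Phys. A {\bf 21} (1988), 2375--2389.

\bibitem{Sp} D. E. Speyer, {\it Perfect matchings and the octahedron
recurrence}, J. Algebraic Combin. {\bf 25} (2007), 309--348.

\bibitem{Ta} M. Tadi\'c, {\it Classification of unitary representations in
irreducible representations of general linear group (non-Archimedean case)},
Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986), 335--382.

\end{thebibliography}

\end{document}
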